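\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[Row moves and Leavitt path algebras]{Row moves in the classification of\\
Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Louly, Pardo and Smith proved that a purely infinite simple Leavitt
path algebra of a finite graph is determined up to Morita equivalence by $K_0$
and $\det(I-A)$, and up to isomorphism by these data together with the class of
the identity. Their proof depends on theorems of Franks and of Huang in symbolic
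dynamics. We give a short proof which needs neither. The vertices of each graph
are adjoined to the other graph as sources, after which the two matrices differ
by row operations alone, and each row operation is a change of generators in one
algebra. The argument realizes any prescribed isomorphism of $K_0$ groups, and
the resulting isomorphisms of algebras are linear over the base field.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$. All graphs in this article are finite and directed, $A_E$ is the
incidence matrix of the graph $E$, and $L(E)$ is its Leavitt path algebra over
$K$. In \cite{AALP} it was asked whether a purely infinite simple $L(E)$ is
determined up to isomorphism by the pair $(K_0(L(E)),[1_{L(E)}])$. To our
knowledge this question is still open; see \cite{CH} for a survey. Abrams, Louly,
Pardo and Smith \cite{ALPS} showed that the answer is affirmative once a
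determinant is added to the data. Our purpose is to give a simple proof of their
results, in the following slightly sharper form.

\bigskip

\textbf{The Classification Theorem.} \emph{Suppose that $L(E)$ and $L(F)$ are
purely infinite simple, and let $\varphi:K_0(L(E))\to K_0(L(F))$ be a group
isomorphism.}
\begin{enumerate}
\item[(a)] \emph{If $\det(I-A_E)=\det(I-A_F)$, then $\varphi$ is induced by a
Morita equivalence.}
\item[(b)] \emph{If $\det(I-A_E)=\det(I-A_F)$ and
$\varphi([1_{L(E)}])=[1_{L(F)}]$, then $\varphi$ is induced by a $K$-algebra
isomorphism $L(E)\to L(F)$.}
\item[(c)] \emph{If $L(E)$ and $L(F)$ are Morita equivalent and
$\varphi([1_{L(E)}])=[1_{L(F)}]$, then $L(E)\cong L(F)$ as rings.}
\end{enumerate}

\bigskip

Since $\det(I-A)=\det(I-A^t)$, these three statements contain Theorem 1.25,
Corollary 2.7 and Theorem 2.5 of \cite{ALPS}, respectively.

The proof in \cite{ALPS} attaches Morita equivalences to source elimination,
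expansion, in-splitting and out-splitting, and then invokes Franks'
classification of irreducible shifts of finite type \cite{Franks}. To control the
identity element it uses a second deep result, Huang's theorem that every
automorphism of the Bowen--Franks group comes from a flow equivalence
\cite{Huang2,Huang}. Boyle \cite{Boyle} gave another route to the theorems of
Franks and Huang, by factoring an equivalence $U(I-A)V=I-A'$ into row and column
operations which respect positivity. Row and column operations also underlie the
later classifications of graph algebras by moves in \cite{Sor} and \cite{AER}.

Here we use row operations only. In Section \ref{Rows} we show that two graphs
with purely infinite simple algebras and a common set of at least three vertices
are related by \emph{row moves}, provided that their matrices $A-I$ have the same
row lattice and the same determinant (Theorem \ref{rowtheorem}). Positivity is
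easy to maintain in this setting: one positive row is held fixed, and large
multiples of it are added to the others. In Section \ref{Morita} we adjoin to each
of $E$ and $F$ the vertices of the other, with edges dictated by $\varphi$. This
makes the row lattices equal, and so exhibits $L(E)$ and $L(F)$ as full corners
of a single algebra, which proves (a). In Section \ref{Iso} we read off (b) and
(c). Because $\varphi$ is built into the graphs from the start, there is no
automorphism of $K_0$ to correct afterwards.

Several ingredients are not new. The row move appears as a matrix operation in
\cite{Franks}, and its inverse is the shift construction of
\cite[Theorem 2.3]{AALP}. Adjoining sources reverses the source elimination of
\cite{ALPS}. We reprove the little that we need about these two operations.
Comparing two presentations by adjoining to each the generators of the other is
Tietze's classical device \cite{Tietze}. Preusser \cite{Preusser} has related
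graph moves to Tietze transformations, and has shown that in-splitting is a
composite of shifts and adjunctions of sources. The closest antecedent of Lemmas
\ref{commonrow} and \ref{anyU} is the positive case of Boyle's factorization
theorem \cite[Section 5]{Boyle}, in which column operations are available as
well. The contribution of this article is the reduction to a one-sided problem,
together with the direct solution of that problem.

We now fix notation. A graph $E$ has a nonempty vertex set $E^0$, an edge set
$E^1$, and source and range maps $s,r:E^1\to E^0$. A \emph{sink} emits no edge, a
\emph{source} receives no edge, and a \emph{loop} is an edge $e$ with
$s(e)=r(e)$. The entry $A_E(x,y)$ counts the edges from $x$ to $y$. We identify
graphs which have the same vertex set and the same incidence matrix. Put
\[
B_E=A_E-I .
\]
The standard basis of $\Z^{E^0}$ is written $(\eps_x)$. The rows of $A_E$ and
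$B_E$ are written $a_x$ and $b_x=a_x-\eps_x$, and the \emph{row lattice}
$\Lambda_E$ is the subgroup of $\Z^{E^0}$ generated by the $b_x$. Inequalities
between vectors are entrywise. An integer vector or matrix is \emph{positive} if
all of its entries are at least $1$.

The algebra $L(E)$ is the universal $K$-algebra generated by orthogonal
idempotents $v\in E^0$ and elements $e,e^*$ $(e\in E^1)$ subject to
\begin{enumerate}
\item[(P)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$;
\item[(CK1)] $e^*e'=\delta_{e,e'}\,r(e)$;
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
Its identity is the sum of the vertices, and it is spanned by the elements
$\mu\nu^*$, where $\mu$ and $\nu$ are paths with the same range \cite{AA1}. For an
idempotent $t$ of a ring $R$, we write $[t]$ for the class of $Rt$ in $K_0(R)$.
Apart from elementary Morita theory and linear algebra over $\Z$, we quote only
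three standard facts, all of which are background in \cite{ALPS} as well.

\medskip

\textbf{Fact A} (\cite[Theorem 11]{AA2}, \cite[Lemma 2.8]{APS}). $L(E)$ is purely
infinite simple if and only if $E$ has a cycle, every cycle has an exit, and
there is a path from every vertex to every cycle. Such a graph has no sinks.

\medskip

\textbf{Fact B} (\cite[Theorem 3.5]{AMP}). If $E$ has no sinks, then
$\eps_v\mapsto[v]$ induces an isomorphism $\Z^{E^0}/\Lambda_E\cong K_0(L(E))$.

\medskip

\textbf{Fact C} (\cite[Corollary 2.2]{AGP}). Over a purely infinite simple unital
ring, two nonzero finitely generated projective modules with the same class in
$K_0$ are isomorphic.

\section{Sufficient conditions for two graphs to be related by row moves}
\label{Rows}

We begin with the one operation on which everything rests, and check that it does
not change the algebra. The rest of the section concerns integer matrices.

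\begin{defi}\label{move}
Let $E$ be a graph without sinks, and let $e$ be an edge from $x$ to $y$, where
$x\neq y$. The \emph{row move} at $e$ produces the graph $E[e]$, in which $e$ is
deleted and, for each $f\in s^{-1}(y)$, a new edge $[ef]$ from $x$ to $r(f)$ is
inserted. We write $\sim$ for the equivalence relation generated by row moves.
\end{defi}

The move replaces $a_x$ by $a_x-\eps_y+a_y$; that is, it adds $b_y$ to $b_x$.
Hence, for $x\ne y$, the following steps stay within a $\sim$-class:
\begin{enumerate}
\item[$(+)$] adding $b_y$ to $b_x$, provided that $a_x\geq\eps_y$;
\item[$(-)$] subtracting $b_y$ from $b_x$, provided that $a_x\geq a_y$.
\end{enumerate}
Indeed, $(-)$ replaces $a_x$ by $a_x-a_y+\eps_y\geq\eps_y$, and is undone by
$(+)$. Both steps preserve $\Lambda_E$ and $\det B_E$.

\begin{prop}\label{moveiso}
If $E\sim F$, then there is a $K$-algebra isomorphism $L(E)\to L(F)$ which fixes
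every vertex.
\end{prop}

\begin{proof}
We may assume that $F=E[e]$, with $e$ an edge from $x$ to $y$. The set
$s^{-1}(y)$ is nonempty, and is the same in both graphs because $x\neq y$. Let
$f,f'$ range over this set. Define $\pi:L(F)\to L(E)$ and $\rho:L(E)\to L(F)$ by
\begin{align*}
\pi([ef])&=ef, & \pi([ef]^*)&=f^*e^*,\\
\rho(e)&=\sum_f\,[ef]f^*, & \rho(e^*)&=\sum_f f[ef]^*,
\end{align*}
all other generators being fixed. The relations (P) are clearly respected. If $g$
is an edge of $E$ other than $e$, then
\begin{align*}
(f^*e^*)(ef')&=\delta_{f,f'}\,r(f), & \rho(e^*)\rho(e)&=\sum_f ff^*=y,\\
g^*(ef)&=0=(f^*e^*)g, & g^*\rho(e)&=0=\rho(e^*)g,\\
\sum_f(ef)(f^*e^*)&=ee^*, & \rho(e)\rho(e^*)&=\sum_f\,[ef][ef]^*.
\end{align*}
The first two lines give (CK1). The last gives (CK2) at $x$, and (CK2) is
unchanged at the other vertices. So $\pi$ and $\rho$ are homomorphisms. Finally,
$\pi\rho(e)=\sum_f eff^*=e$ and $\rho\pi([ef])=\sum_{f'}[ef']f'^*f=[ef]$, and
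likewise for the starred generators.
\end{proof}

Next we use row moves to reach a positive matrix, without changing the vertex
set. The first two steps of the proof are reductions of a kind familiar from
\cite{Franks}.

\begin{prop}\label{positive}
If $L(E)$ is purely infinite simple, then $E\sim G$ for some graph $G$ such that
$B_G$ is positive.
\end{prop}

\begin{proof}
By Proposition \ref{moveiso}, every graph in the class of $E$ satisfies the
conditions of Fact A. Choose a graph in this class for which the set $S$ of
vertices carrying a loop has the largest possible size. Step $(+)$ deletes no
loop, so by maximality it leaves $S$ unchanged.

\emph{Step 1: we may assume that every vertex outside $S$ is a source.} Let
$w\notin S$. As $w$ has no loop, the row move at an edge ending at $w$ lowers the
number of such edges by one. Moreover, a row move never creates an edge ending at
a source. So the vertices outside $S$ can be made into sources one after another.

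\emph{Step 2: we may also assume that $b_x$ is positive on $S$ for all $x\in S$.}
Every edge now ends in $S$. Thus $S\neq\emptyset$, and the rows $b_x$ with
$x\in S$ are nonnegative and vanish off $S$. Adding these rows to one another
decreases no entry. By Fact A there is a path from any vertex of $S$ to any
other. If $x\to y\to z$ is a path through three distinct vertices of $S$, then
adding $b_y$ to $b_x$ creates an edge $x\to z$. Shortening paths in this way, we
obtain an edge $x\to z$ for all distinct $x,z\in S$. If $|S|\geq2$, then adding
to each $b_x$ $(x\in S)$ some $b_y$ with $y\in S\setminus\{x\}$ makes its
diagonal entry positive too. If $S=\{x\}$, then this entry is already positive,
since the loop at $x$ has an exit, which must be a second loop.

\emph{Step 3: $S$ contains every vertex.} Suppose that $w\notin S$, and let $w$
emit an edge to $x\in S$. We first arrange that
\begin{equation}\label{between}
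\eps_x\leq a_w\leq b_x .
\end{equation}
If $|S|\geq2$, add a row $b_y$ with $y\in S\setminus\{x\}$ to $b_x$ sufficiently
many times. If $S=\{x\}$, then $a_x=m\eps_x$ and $a_w=c\eps_x$ with $m\geq2$ and
$c\geq1$. While $c\geq m$, step $(-)$ allows us to replace $c$ by $c-m+1$, and we
end with $1\leq c\leq m-1$.

By \eqref{between} we may now subtract $b_w$ from $b_x$, after which
$a_x\geq\eps_x+\eps_w$. Then we may add the new $b_x$ to $b_w$, after which
$a_w\geq\eps_w$. Every vertex of $S\cup\{w\}$ now carries a loop, contrary to the
choice of $S$.

Steps 2 and 3 together give the result.
\end{proof}

Every positive square matrix is $B_G$ for some graph $G$ without sinks, so we may
write $B\sim B'$ for positive matrices. In a positive matrix, $(+)$ allows any
row to be added to any other, and the result is again positive. The next two
lemmas are the heart of the proof.

\begin{lem}\label{commonrow}
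Let $B$ and $UB$ be positive $n\times n$ matrices, where $U\in\SL_n(\Z)$. If the
$i$th row of $U$ is $\eps_i$ for some $i$, then $B\sim UB$.
\end{lem}

\begin{proof}
We may take $i=1$. Let $b$ be the first row of $B$, and let $M$ be any
$n\times n$ integer matrix with first row $b$. Call a positive matrix a
\emph{lift} of $M$ if it is obtained by adding nonnegative multiples of $b$ to
the other rows of $M$. Lifts exist because $b$ is positive. Any two lifts of $M$
can be carried to a common third one by further additions of $b$, so all lifts of
$M$ lie in a single $\sim$-class, which we denote by $\langle M\rangle$.

Let $T$ be the elementary matrix which adds row $k$ to row $j$, where
$j\notin\{1,k\}$. If $N$ is a lift of $M$, then $TN$ is a lift of $TM$, and
$N\sim TN$ by $(+)$. Therefore $\langle TM\rangle=\langle M\rangle$ for all $M$
with first row $b$, and hence also $\langle T^{-1}M\rangle=\langle M\rangle$. Now
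\[
U=\begin{pmatrix}1&0\\ *&U_0\end{pmatrix}\quad\text{with }U_0\in\SL_{n-1}(\Z),
\]
and $\SL_{n-1}(\Z)$ is generated by elementary matrices. So $U$ is a product of
matrices $T^{\pm1}$, and $\langle UB\rangle=\langle B\rangle$. As $B$ and $UB$
are lifts of themselves, $B\sim UB$.
\end{proof}

Three applications of this lemma remove the restriction on $U$.

\begin{lem}\label{anyU}
Let $B$ and $UB$ be positive $n\times n$ matrices, where $U\in\SL_n(\Z)$ and
$n\geq3$. Then $B\sim UB$.
\end{lem}

\begin{proof}
Since $n-1\geq2$, every vector in $\Z^{n-1}$ is an integer multiple of the first
row of some matrix in $\SL_{n-1}(\Z)$. Choose such a matrix $H_0$ for the vector
$(U_{12},\dots,U_{1n})$, and put
\[
H=\begin{pmatrix}1&0\\ \mathbf{t}&H_0\end{pmatrix},
\]
where the entries of the column $\mathbf{t}$ are so large that $HB$ is positive.
Then $B\sim HB$ by Lemma \ref{commonrow}, and the first row of $U$ is an integer
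combination of the first two rows of $H$. Replacing $B$ by $HB$ and $U$ by
$UH^{-1}$, we may assume that the first row of $U$ is $(\alpha,\beta,0,\dots,0)$.

Since $\det U=1$, there are integers $\gamma,\delta$ with
$\alpha\delta-\beta\gamma=1$. The vector $\alpha b_1+\beta b_2$ is positive,
being the first row of $UB$. So, after adding a large multiple of
$(\alpha,\beta)$ to $(\gamma,\delta)$, we may assume that $\gamma b_1+\delta b_2$
is positive as well. Put
\[
V=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\oplus I_{n-2}
\in\SL_n(\Z).
\]
Then $VB$ is positive. The third row of $V$ is $\eps_3$, and the first row of
$UV^{-1}$ is $\eps_1$. Hence Lemma \ref{commonrow} gives
$B\sim VB\sim(UV^{-1})VB=UB$.
\end{proof}

We can now prove the result announced in the title of the section.

\begin{theor}\label{rowtheorem}
Let $E$ and $F$ be graphs on the same set of $n\geq3$ vertices, such that $L(E)$
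and $L(F)$ are purely infinite simple. If $\Lambda_E=\Lambda_F$ and
$\det(I-A_E)=\det(I-A_F)$, then $E\sim F$.
\end{theor}

\begin{proof}
By Proposition \ref{positive} we may assume that $B_E$ and $B_F$ are positive. By
Lemma \ref{anyU} it then suffices to find $U\in\SL_n(\Z)$ with $UB_E=B_F$.

Let $k$ be the rank of $\Lambda=\Lambda_E=\Lambda_F$. Let $N$ be an $n\times n$
matrix whose first $k$ rows form a basis of $\Lambda$ and whose other rows are
zero. Lift this basis through the surjection $\Z^n\to\Lambda$,
$\xi\mapsto\xi B_E$, and append a basis of the kernel. The resulting vectors are
the rows of a matrix $P\in\GL_n(\Z)$ with $PB_E=N$. In the same way $QB_F=N$ for
some $Q\in\GL_n(\Z)$. If $k=n$, then $\det B_E=\det B_F\neq0$ forces
$\det P=\det Q$. If $k<n$, we obtain $\det P=\det Q$ by changing the sign of the
last row of $P$ if necessary. Take $U=Q^{-1}P$.
\end{proof}

\section{Sufficient conditions for Morita equivalence}\label{Morita}

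To apply Theorem \ref{rowtheorem} to graphs with different vertex sets, we
enlarge both of them.

\begin{defi}
A \emph{source extension} of $E$ is a graph $\widehat E$ obtained by adjoining
new vertices and new edges, in such a way that each new edge runs from a new
vertex to $E^0$, and each new vertex emits at least one edge.
\end{defi}

Recall that an idempotent $p$ of a ring $R$ is \emph{full} if $RpR=R$.

\begin{lem}\label{sources}
Let $L(E)$ be purely infinite simple, and let $\widehat E$ be a source extension
of $E$. Then $L(\widehat E)$ is purely infinite simple, and
$\det(I-A_{\widehat E})=\det(I-A_E)$. The idempotent $p=\sum_{v\in E^0}v$ is full
in $L(\widehat E)$, and the inclusion of generators defines a $K$-algebra
isomorphism $L(E)\to pL(\widehat E)p$.
\end{lem}

\begin{proof}
The two graphs have the same cycles, so $\widehat E$ inherits the conditions of
Fact A. The matrix $I-A_{\widehat E}$ is block triangular, with diagonal blocks
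$I-A_E$ and $I$. Each new vertex $w$ equals $\sum_{s(e)=w}epe^*$, so $p$ is full,
and in particular nonzero.

A vertex of $E$ emits the same edges in both graphs, so the inclusion of
generators defines a homomorphism $L(E)\to pL(\widehat E)p$ with $1\mapsto p$. It
is injective because $L(E)$ is simple. It is surjective because
$pL(\widehat E)p$ is spanned by elements $\mu\nu^*$ in which $\mu$ and $\nu$
start in $E^0$, and such paths lie in $E$.
\end{proof}

If $p$ is full in $R$ and $i:T\to pRp$ is a ring isomorphism, then
$Rp\otimes_T-$ is a Morita equivalence from $T$-Mod to $R$-Mod. We denote the
induced isomorphism $K_0(T)\to K_0(R)$ by $i_*$. It satisfies $i_*[t]=[i(t)]$ for
every idempotent $t\in T$.

\begin{prop}\label{corners}
Let $L(E)$ and $L(F)$ be purely infinite simple, with $\det(I-A_E)=\det(I-A_F)$,
and let $\varphi:K_0(L(E))\to K_0(L(F))$ be an isomorphism. Then there exist a
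purely infinite simple unital $K$-algebra $R$, full idempotents $p,q\in R$, and
$K$-algebra isomorphisms
\[
i:L(E)\to pRp,\qquad j:L(F)\to qRq
\]
such that $i_*=j_*\circ\varphi$.
\end{prop}

\begin{proof}
Let $X$ be the disjoint union of $E^0$, $F^0$ and one further point $z$, whose
only role is to ensure that $|X|\geq3$. Define a homomorphism
$\theta:\Z^X\to K_0(L(F))$ by
\[
\theta(\eps_v)=\varphi([v])\ \ (v\in E^0),\qquad
\theta(\eps_w)=[w]\ \ (w\in F^0),\qquad \theta(\eps_z)=0 .
\]
By Fact B, the restriction of $\theta$ to $\Z^{E^0}$ is surjective with kernel
$\Lambda_E$, and its restriction to $\Z^{F^0}$ is surjective with kernel
$\Lambda_F$.

By Proposition \ref{positive}, $\Lambda_E$ contains a positive vector. So for
each $x\in X\setminus E^0$ we can choose a positive $c_x\in\Z^{E^0}$ with
$\theta(c_x)=\theta(\eps_x)$. Let $\widehat E$ be the source extension of $E$
with vertex set $X$ in which $a_x=c_x$ for these $x$. We claim that
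\[
\Lambda_{\widehat E}=\ker\theta .
\]
The rows of $B_{\widehat E}$ are the rows of $B_E$ (extended by zeros) and the
vectors $c_x-\eps_x$, all of which lie in $\ker\theta$. Conversely, given an
element of $\ker\theta$, we can add multiples of the $c_x-\eps_x$ to clear its
coordinates outside $E^0$, and what remains lies in
$\Z^{E^0}\cap\ker\theta=\Lambda_E$. This proves the claim.

The same construction gives a source extension $\widehat F$ of $F$ with vertex
set $X$ and $\Lambda_{\widehat F}=\ker\theta$. By Lemma \ref{sources}, the graphs
$\widehat E$ and $\widehat F$ satisfy the hypotheses of Theorem \ref{rowtheorem}.
Thus $\widehat E\sim\widehat F$, and by Proposition \ref{moveiso} we may identify
$L(\widehat E)$ and $L(\widehat F)$ with a single algebra $R$, vertex by vertex.
Lemma \ref{sources} supplies $i$ and $j$, with $p=\sum_{v\in E^0}v$ and
$q=\sum_{w\in F^0}w$.

Finally, Fact B identifies $K_0(R)$ with $\Z^X/\ker\theta$, so $\theta$ induces
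an isomorphism $\bar\theta:K_0(R)\to K_0(L(F))$. Evaluating on vertices, we find
that $\bar\theta\circ i_*=\varphi$ and $\bar\theta\circ j_*=\mathrm{id}$. Hence
$i_*=j_*\circ\varphi$.
\end{proof}

Part (a) of the Classification Theorem follows at once.

\begin{theor}\label{moritatheorem}
Let $L(E)$ and $L(F)$ be purely infinite simple, with $\det(I-A_E)=\det(I-A_F)$.
Then every isomorphism $\varphi:K_0(L(E))\to K_0(L(F))$ is induced by a Morita
equivalence from $L(E)$-{\rm Mod} to $L(F)$-{\rm Mod}.
\end{theor}

\begin{proof}
In the notation of Proposition \ref{corners}, compose $Rp\otimes_{L(E)}-$ with an
inverse of $Rq\otimes_{L(F)}-$. The result induces $j_*^{-1}\circ i_*=\varphi$.
\end{proof}

The case $E=F$ says that every automorphism of $K_0(L(E))$ is induced by a Morita
self-equivalence. This is \cite[Proposition 2.4]{ALPS}, which is derived there
from Huang's theorem. Here is a small instance.

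\begin{exem}
Let $E$ and $F$ each consist of one vertex with four loops, the vertices being
$v$ and $w$ respectively. Both $K_0$ groups are $\Z/3\Z$. Define $\varphi$ by
$\varphi([v])=-[w]$. We form $\widehat E$ by adjoining $w$ with two edges to $v$,
and $\widehat F$ by adjoining $v$ with two edges to $w$; the extra vertex $z$ is
not needed here. Two steps $(-)$ on the first row and two steps $(+)$ on the
second carry $B_{\widehat E}$ to $B_{\widehat F}$:
\[
\begin{pmatrix}3&0\\2&-1\end{pmatrix}\to
\begin{pmatrix}1&1\\2&-1\end{pmatrix}\to
\begin{pmatrix}-1&2\\2&-1\end{pmatrix}\to
\begin{pmatrix}-1&2\\1&1\end{pmatrix}\to
\begin{pmatrix}-1&2\\0&3\end{pmatrix}.
\]
So the corners $vRv$ and $wRw$ of $R=L(\widehat E)$ are both isomorphic to the
Leavitt algebra $L_4$, and passing from one to the other induces $-1$ on
$K_0(L_4)$.
\end{exem}

\section{Sufficient conditions for isomorphism}\label{Iso}

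When $\varphi$ preserves the class of the identity, the idempotents $p$ and $q$
of Proposition \ref{corners} are equivalent. This gives part (b).

\begin{theor}\label{isotheorem}
Let $L(E)$ and $L(F)$ be purely infinite simple, with $\det(I-A_E)=\det(I-A_F)$.
Then every isomorphism $\varphi:K_0(L(E))\to K_0(L(F))$ with
$\varphi([1_{L(E)}])=[1_{L(F)}]$ is induced by a $K$-algebra isomorphism
$L(E)\to L(F)$.
\end{theor}

\begin{proof}
Take $R,p,q,i,j$ as in Proposition \ref{corners}. In $K_0(R)$ we have
\[
[p]=i_*[1_{L(E)}]=j_*[1_{L(F)}]=[q],
\]
so $Rp\cong Rq$ by Fact C. Thus there are $g\in pRq$ and $h\in qRp$ with $gh=p$
and $hg=q$. The map $\sigma(t)=htg$ is a $K$-algebra isomorphism $pRp\to qRq$,
with inverse $t\mapsto gth$. So $\psi=j^{-1}\circ\sigma\circ i$ is a $K$-algebra
isomorphism $L(E)\to L(F)$.

For an idempotent $t\in pRp$ we have $t=(tg)(ht)$ and $\sigma(t)=(ht)(tg)$, whence
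$[\sigma(t)]=[t]$ in $K_0(R)$. Therefore
$j_*[\psi(v)]=i_*[v]=j_*\varphi([v])$ for every $v\in E^0$. Since $j_*$ is
injective and the classes $[v]$ generate $K_0(L(E))$, the map $\psi$ induces
$\varphi$.
\end{proof}

In part (c) no assumption is made on the determinants. We deduce it from the case
$E=F$ of Theorem \ref{moritatheorem}, by the same formal argument as in
\cite[Theorem 2.5]{ALPS}.

\begin{theor}\label{moritaiso}
Let $L(E)$ and $L(F)$ be purely infinite simple and Morita equivalent. If there is
an isomorphism $\varphi:K_0(L(E))\to K_0(L(F))$ with
$\varphi([1_{L(E)}])=[1_{L(F)}]$, then $L(E)\cong L(F)$ as rings.
\end{theor}

\begin{proof}
Let $\Gamma$ be an equivalence from $L(E)$-Mod to $L(F)$-Mod, inducing $\Gamma_*$
on $K_0$. By Theorem \ref{moritatheorem}, some self-equivalence $\Psi$ of
$L(F)$-Mod induces $\varphi\circ\Gamma_*^{-1}$. Then $\Psi\Gamma$ induces
$\varphi$, so it takes the module $L(E)$ to a nonzero finitely generated
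projective module of class $[1_{L(F)}]$. By Fact C this module is isomorphic to
$L(F)$. Comparing endomorphism rings gives $L(E)\cong L(F)$.
\end{proof}

We also recover \cite[Corollaries 2.9 and 2.10]{ALPS}.

\begin{corol}
In Theorems \ref{moritatheorem} and \ref{isotheorem} it suffices to assume that
the two determinants have the same sign. If the $K_0$ groups are infinite, no
assumption on the determinants is needed.
\end{corol}

\begin{proof}
By Fact B, $|\det(I-A_E)|$ is the order of $K_0(L(E))$ if that group is finite,
and is zero otherwise. The same holds for $F$.
\end{proof}

The equality of determinants enters our argument at a single point, in the proof
of Theorem \ref{rowtheorem}, where it places $U$ in $\SL_n(\Z)$ rather than merely
in $\GL_n(\Z)$. Row moves and source extensions both preserve $\det(I-A)$, so the
method does not decide whether the sign is an invariant of $L(E)$.

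\begin{thebibliography}{00}

\bibitem{AALP} \textsc{G. Abrams, P. N. \'{A}nh, A. Louly, E. Pardo}, The
classification question for Leavitt path algebras, \emph{J. Algebra} \textbf{320}
(2008), 1983--2026.

\bibitem{AA1} \textsc{G. Abrams, G. Aranda Pino}, The Leavitt path algebra of a
graph, \emph{J. Algebra} \textbf{293} (2005), 319--334.

\bibitem{AA2} \textsc{G. Abrams, G. Aranda Pino}, Purely infinite simple Leavitt
path algebras, \emph{J. Pure Appl. Algebra} \textbf{207} (2006), 553--563.

\bibitem{ALPS} \textsc{G. Abrams, A. Louly, E. Pardo, C. Smith}, Flow invariants
in the classification of Leavitt path algebras, \emph{J. Algebra} \textbf{333}
(2011), 202--231; arXiv:0812.0553.

\bibitem{AGP} \textsc{P. Ara, K. R. Goodearl, E. Pardo}, $K_0$ of purely infinite
simple regular rings, \emph{K-Theory} \textbf{26} (2002), 69--100.

\bibitem{AMP} \textsc{P. Ara, M. A. Moreno, E. Pardo}, Nonstable $K$-theory for
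graph algebras, \emph{Algebr. Represent. Theory} \textbf{10} (2007), 157--178.

\bibitem{APS} \textsc{G. Aranda Pino, E. Pardo, M. Siles Molina}, Exchange Leavitt
path algebras and stable rank, \emph{J. Algebra} \textbf{305} (2006), 912--936.

\bibitem{AER} \textsc{S. E. Arklint, S. Eilers, E. Ruiz}, Geometric classification
of isomorphism of unital graph $C^*$-algebras, arXiv:1910.11514.

\bibitem{Boyle} \textsc{M. Boyle}, Flow equivalence of shifts of finite type via
positive factorizations, \emph{Pacific J. Math.} \textbf{204} (2002), 273--317.

\bibitem{CH} \textsc{G. Corti\~nas, R. Hazrat}, Classification conjectures for
Leavitt path algebras, arXiv:2401.04262.

\bibitem{Franks} \textsc{J. Franks}, Flow equivalence of subshifts of finite type,
\emph{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 53--66.

\bibitem{Huang2} \textsc{D. Huang}, Flow equivalence of reducible shifts of finite
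type, \emph{Ergodic Theory Dynam. Systems} \textbf{14} (1994), 695--720.

\bibitem{Huang} \textsc{D. Huang}, Automorphisms of Bowen--Franks groups of shifts
of finite type, \emph{Ergodic Theory Dynam. Systems} \textbf{21} (2001),
1113--1137.

\bibitem{Preusser} \textsc{R. Preusser}, Moves for Bergman algebras,
arXiv:2407.00208.

\bibitem{Sor} \textsc{A. P. W. S{\o}rensen}, Geometric classification of simple
graph algebras, \emph{Ergodic Theory Dynam. Systems} \textbf{33} (2013),
1199--1220.

\bibitem{Tietze} \textsc{H. Tietze}, \"Uber die topologischen Invarianten
mehrdimensionaler Mannigfaltigkeiten, \emph{Monatsh. Math. Phys.} \textbf{19}
(1908), 1--118.

\end{thebibliography}
\end{document}
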